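# Exact Synchronization of Discontinuous Chaotic Oscillators With Single-State Linear Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that linear feedback of one state variable can synchronize third order oscillators exactly, from every initial state of the slaves, although the nonlinearity has a jump of relative degree three. The master must satisfy an integrability condition that lets it come arbitrarily close to grazing the switching surface. The result covers master-slave networks. It extends to arbitrary piecewise affine nonlinearities through a criterion on the amplitude histogram of the master. For two relay-type oscillators we give a necessary and sufficient condition for uniform stabilization by linear feedback, together with an explicit gain.

**Keywords:** Chaos; synchronization; partial linear feedback; Filippov system; grazing

## I. Introduction

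One piecewise linear element is enough to make a third order equation chaotic, and such equations are easily built from op-amps and diodes [2]. Synchronizing two copies [3,4] through a single signal leaves the other signals free to carry a message. Mistry, Dash and Tallur [1] proposed doing this with linear feedback of the velocity error, for a circuit whose nonlinearity has a jump. They observed synchronization experimentally, but their stability argument is incomplete. The global theorems for discontinuous systems that we know of need a nonexpanding jump [6–8], give only a bounded error [9], or use discontinuous coupling [10]. None gives exact synchronization of this circuit by linear feedback.

In this work we treat the motion of the master as a signal that smooths the jump. This yields three results.

1. For a class containing the circuit of [1], every sufficiently large velocity gain synchronizes every slave solution exponentially, also in networks, if the master rarely comes close to grazing (Theorem 1).
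2. The same holds for any piecewise affine nonlinearity, monotone or not, whose mean secant slope along the master is bounded below by a positive constant. For periodic masters this criterion is sharp apart from the borderline case (Theorem 2).
3. For the first class and one slave, uniform stabilization by linear feedback is possible exactly when the master stays away from grazing, and then an explicit gain achieves it (Theorem 3).

Section II fixes the notation and section III describes the oscillators. Section IV reviews existing techniques. Section V contains the theorems and proofs, and section VI applies them to the circuit.

## II. Notations

The master obeys
$$\dddot x+\mu\ddot x+\nu\dot x+g(x)=0,\qquad \mu>0,\tag{1}$$
where $g=g_0+\sum_jJ_jH(\cdot-\xi_j)$. Here $g_0$ has Lipschitz constant $a$, $H$ is the unit step, the sum is finite, and $J=\sum_j|J_j|$.

Solutions are Filippov solutions [16], so at $\xi_j$ the function $g$ may take any value between its one-sided limits. They exist for all forward time but need not be unique. The master is bounded: $|x|,|\dot x|,|\ddot x|\le M$ with $M\ge1$.

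There are $N$ slaves $y_i$, with errors $e_i=y_i-x$:
$$\dddot y_i+\mu\ddot y_i+\nu\dot y_i+g(y_i)=u_i,\qquad u=-kL\dot e .$$
The matrix $L$ is symmetric and positive definite. This covers diffusive velocity coupling on any connected undirected graph in which at least one slave receives $\dot x$. The controller of [1] is $N=1$, $L=1$, $k=-\beta$. The error equation is
$$\dddot e+\mu\ddot e+K\dot e=-w,\qquad K=\nu I+kL,\qquad w_i=g(y_i)-g(x),\tag{2}$$
and
$$|w|\le a|e|+\sqrt N\sum_j|J_j|\,\mathbf 1\{|x-\xi_j|\le|e|\}.\tag{3}$$

Put $E=(e,\dot e,\ddot e)$. We say that *large gains synchronize* if there are $k_0,c>0$ such that, for every $k\ge k_0$ and every slave solution,
$$\limsup_{t\to\infty}t^{-1}\log|E(t)|\le-c/k .$$

Positive constants $C,c$ may change from line to line. They never depend on the slave solution, and they do not depend on $k$ unless we say so.

## III. The oscillator and its grazing set

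Call $g$ *relay-type* if it is nondecreasing, its only jump is at $0$, and $g(0-)<0<g(0+)$. The circuit of [1] is of this type. Write $w=w^0+w^1$ with $w^0_i=g_0(y_i)-g_0(x)$. For relay-type $g$,
$$|w^0|^2\le a\,e^Tw^0,\qquad |w_i^1|\le J,\qquad e_iw_i^1\ge|x|\,|w_i^1|.\tag{4}$$

The master *grazes* when $x=\xi_j$ and $\dot x=0$. For general $g$ we measure closeness to grazing by
$$\Phi(t)=\sum_j\frac1{|x(t)-\xi_j|+\dot x(t)^2}.$$
Our hypothesis is
$$\lim_{\Lambda\to\infty}\ \limsup_{t\to\infty}\ \frac1t\int_0^t(\Phi-\Lambda)_+\,ds=0.\tag{A}$$

It holds if $\Phi$ is bounded. By Birkhoff's theorem, it also holds for almost every trajectory of an ergodic invariant measure with $\mathbb E\Phi<\infty$. For that it suffices that
$$\mathbb P(|x-\xi_j|+\dot x^2\le\epsilon)\le C\epsilon^\gamma\quad\text{for some }\gamma>1.$$
A bounded density of $(x,\dot x)$ gives $\gamma=3/2$. Thus (A) allows attractors that contain grazing points.

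## IV. Existing techniques for synchronization

The analysis in [1] asks that each linear mode of the error be stable. This does not imply stability under switching. Moreover, with velocity feedback one of the mode matrices has the eigenvalue $0$ for every gain. The circle criterion [5] handles switching, but its gain bound needs a finite slope.

Passivity and contraction methods [6–8] allow jumps that are nonexpanding in some norm. Here the jump acts on $\ddot x$ and is triggered by $x$. The associated rank-one matrix is nonzero and nilpotent, so its exponential is unbounded and no such norm exists.

For general piecewise smooth networks, linear coupling is known to give a bounded error [9]. Exact convergence is obtained in [10] by coupling all states and adding a discontinuous layer. Saltation matrices give local stability tests at transversal crossings [11], but they blow up at grazing [12]. The semiglobal observer of [13] is itself hybrid and assumes a uniform dwell time.

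The idea closest to ours comes from dither theory. A signal with a regular amplitude distribution smooths a nonlinearity [14], even a discontinuous one [15], up to an error of the order of the dither period. We use the master itself as that signal, and we need exact convergence. The new ingredient that provides it is Lemma 2, which holds at every size of the error and near grazing.

## V. Analysis as a slow-fast system

### A. Representation of the error system

Take $k\ge1$ so large that $\Omega=(K-\mu^2I/4)^{1/2}\ge I$ and $cI\le K/k\le CI$. Define
$$z=\ddot e+\mu\dot e+Ke,\qquad \eta=K^{-1}z,\qquad q=\ddot e+\tfrac\mu2\dot e,$$
$$Q=|q|^2+|\Omega\dot e|^2,\qquad V=k\,z^TK^{-1}z+Q,\qquad R=\sqrt V .$$
Equation (2) gives
$$\dot z=-w,\qquad \dot Q=-\mu Q-2q^Tw,\qquad \eta-e=K^{-1}(q+\tfrac\mu2\dot e).\tag{5}$$
Hence $V$ is comparable to $k^2|\eta|^2+Q$, and
$$|e-\eta|\le C\sqrt Q/k,\qquad |e|\le CR/k,\qquad \dot R\le C|w| .\tag{6}$$

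Fix $T\ge1$ and the windows $I_n=[nT,(n+1)T]$. Let $V_n,R_n,Q_n,\eta_n$ be the values at $nT$, and let $I^+$ be the interval $I$ enlarged by $1$ at both ends. Put
$$m_n=\int_{I_n}|w|\,dt,\qquad D_n=\int_{I_n}e^Tw\,dt,\qquad \Gamma_n=\int_{I_n^+}(1+\Phi)\,dt .$$

**Lemma 1.** *With constants independent of $T$, and for $t\in I_n$,*
$$\sqrt{Q(t)}\le \exp(-\tfrac\mu2(t-nT))\sqrt{Q_n}+m_n,\qquad |e(t)-\eta_n|\le \frac Ck(\sqrt{Q_n}+m_n),\tag{7}$$
$$V_{n+1}-V_n\le-2kD_n-cQ_n+Cm_n^2 .\tag{8}$$

*Proof.* Integrating (5) gives (7). Next,
$$\frac d{dt}\,k\,z^TK^{-1}z=-2k\,\eta^Tw\le-2k\,e^Tw+C\sqrt Q\,|w| .$$
Integrate this using (7), and add $Q_{n+1}\le(\exp(-\mu/2)\sqrt{Q_n}+m_n)^2$. Young's inequality gives (8). ∎

Given $\theta\in(0,1)$, choose $\theta_1>0$ small and call $I_n$ *slow* if $\sqrt{Q_n}+m_n\le\theta_1R_n$. By (7),
$$\begin{aligned}&\text{on a slow window:}&&k|\eta_n|\ge cR_n,\quad |e(t)-\eta_n|\le\theta|\eta_n|;\\&\text{on any other window:}&&Q_n+m_n^2\ge\theta_1^2V_n/2 .\end{aligned}\tag{9}$$

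### B. Growth of the error at the switching surface

**Lemma 2.** *Let $\rho\ge0$ and $r>0$ be continuous, with*
$$\rho(t)\le C_1\big(r(s)+|t-s|^3\big)\quad\text{for }|t-s|\le1 .$$
*For every interval $I\subset[1,\infty)$ and every $j$,*
$$\int_I\frac{\mathbf 1\{|x-\xi_j|\le\rho\}}{r}\,dt\le C\int_{I^+}\Phi\,dt,$$
*where $C$ depends only on $C_1$ and $M$.*

*Proof.* Take $\xi_j=0$ and $S=\{t:|x|\le\rho\}$. Fix $\epsilon\le1/(8M)$ with $128C_1M\epsilon^2\le1/4$.

At points of $S$ where $\rho\ge\epsilon\dot x^2$, we have $|x|+\dot x^2\le(1+1/\epsilon)C_1r$. So $1/r\le C\Phi$ there.

At any other point $t\in S\cap I$, we have $|x(t)|<\epsilon\dot x(t)^2$. Within distance $|\dot x(t)|/(2M)$ of $t$, the speed is at least $|\dot x(t)|/2$. Hence $x$ has a simple zero $\tau$ with
$$|t-\tau|\le2\epsilon|\dot x(t)|\le4\epsilon v_\tau,\qquad v_\tau=|\dot x(\tau)| .$$
These points are therefore covered by the sets
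$$A_\tau=S\cap\{|t-\tau|\le4\epsilon v_\tau\}\ \subset\ U_\tau=\{|t-\tau|\le v_\tau/(2M)\}.$$
On $U_\tau$ the speed lies in $[v_\tau/2,3v_\tau/2]$, so $x$ is strictly monotone there. Consequently the $U_\tau$ are disjoint. They have length at most $1$, so those meeting $I$ lie in $I^+$.

Let $\lambda=\max_{A_\tau}|t-\tau|$, attained at $t_*$. For every $s\in A_\tau$,
$$v_\tau\lambda/2\le|x(t_*)|\le\rho(t_*)\le C_1r(s)+8C_1\lambda^3 .$$
Since $\lambda^2\le16\epsilon^2Mv_\tau$, the last term is at most $v_\tau\lambda/4$. Thus $r\ge v_\tau\lambda/(4C_1)$ on $A_\tau$, and
$$\int_{A_\tau}\frac{dt}r\le\frac{8C_1}{v_\tau}.$$
On $U_\tau$ we have $|x|+\dot x^2\le3v_\tau^2$, so $\int_{U_\tau}\Phi\ge1/(3Mv_\tau)$. Summing over $\tau$ completes the proof. ∎

The cubic term in the hypothesis is supplied by the relative degree three, as the next proof shows.

**Lemma 3.** *For $n\ge1$ with $\Gamma_n<\infty$,*
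$$\sup_{I_n}R\le R_n\exp(C\Gamma_n/k),\qquad m_n\le CR_n\frac{\Gamma_n}k\exp(C\Gamma_n/k).$$

*Proof.* Apply variation of constants to (2), forward or backward from time $s$. By (5), the solution with $w=0$ has size at most $CR(s)/k$ for $|t-s|\le1$. The impulse response is
$$\int_0^t\exp(-\mu\sigma/2)\,\Omega^{-1}\sin(\Omega\sigma)\,d\sigma,$$
and its norm is at most $Ct^2$ for $|t|\le1$. Since $|w|\le a|e|+J\sqrt N$, Gronwall's inequality gives
$$|e(t)|\le C\big(R(s)/k+|t-s|^3\big),\qquad|t-s|\le1 .$$
So Lemma 2 applies with $\rho=|e|$ and $r=(R+\delta)/k$, for any $\delta>0$. By (3) and (6),
$$\int_{I_n}\frac{|w|}{R+\delta}\,dt\le\frac{C\Gamma_n}k .$$
Use $\dot R\le C|w|$ and let $\delta\to0$. ∎

**Lemma 4.** *Assume (A) and fix $T$. Let $b_n$ be a sequence independent of $k$, bounded above, with $b=\liminf n^{-1}\sum_{j=1}^nb_j>0$. Suppose that for all large $k$, each slave solution satisfies, for all large $n$,*
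$$V_{n+1}\le(1-b_n/k)V_n+Cm_n^2.\tag{10}$$
*Then large gains synchronize.*

*Proof.* Let $\psi(\Gamma)=\min(\Gamma,\Gamma^2/k)$. We claim that
$$V_{n+1}\le V_n\exp\big([-b_n+C\psi(\Gamma_n)]/k\big).\tag{11}$$
If $\Gamma_n\le k$, this follows from (10) and the bound on $m_n$ in Lemma 3. If $\Gamma_n>k$, it follows from the bound on $R$, because $b_n\le C\Gamma_n$.

For $A,B\ge0$ we have $\psi(A+B)\le4A^2/k+2B$. Also
$$\Gamma_n\le(T+2)(1+\Lambda)+\int_{I_n^+}(\Phi-\Lambda)_+\,dt,$$
and almost every time lies in at most three of the $I_n^+$. Hence
$$\limsup_n\frac1n\sum_{j=1}^n\psi(\Gamma_j)\le\frac{4(T+2)^2(1+\Lambda)^2}k+6T\limsup_t\frac1t\int_0^t(\Phi-\Lambda)_+\,ds .$$
By (A), the right side is as small as we like if we choose first $\Lambda$ and then $k$ large. So (11) gives $\limsup n^{-1}\log V_n\le-b/(2k)$.

Condition (A) also gives $\Gamma_n=o(n)$. Lemma 3 therefore extends the estimate to the times inside the windows. ∎

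### C. Conditions for stability of the controller

**Theorem 1.** *If $g$ is relay-type and the bounded master satisfies (A), then large gains synchronize.*

*Proof. Step 1: every window dissipates.* By (1), the integral of $g(x)$ over any interval is at most $M_1=2(1+\mu+|\nu|)M$ in absolute value. Put $g_*=\min(-g(0-),g(0+))$, and fix $T\ge1$ with $g_*T\ge M_1+1$.

Suppose that $e_i\ge\delta>0$ throughout $I_n$. Then $w_i\ge0$ there. The master cannot be negative on all of $I_n$, since that would give $\int g(x)\le-g_*T$. There are two cases.

- If $x>-\delta$ throughout $I_n$, then $y_i>0$, and $\int_{I_n}w_i\ge g_*T-M_1\ge1$.
- Otherwise $x$ traverses $(-\delta,0)$. This takes time at least $\delta/M$, during which $x<0<y_i$ and $w_i\ge J$.

The case $e_i\le-\delta$ is symmetric. All products $e_jw_j$ are nonnegative, so in either case
$$D_n\ge\delta\min(1,J\delta/M).$$

Use (9) with $\theta=1/(2\sqrt N)$. On a slow window, the largest component of $\eta_n$ gives an index $i$ with $|e_i|\ge cR_n/k$ throughout. On other windows we use the second line of (9). Thus every window satisfies
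$$kD_n+Q_n+m_n^2\ge c\min(V_n/k,R_n).\tag{12}$$
Combining (8) and (12),
$$V_{n+1}-V_n\le-kD_n-c\min(V_n/k,R_n)+Cm_n^2.\tag{13}$$

*Step 2: large errors decrease.* By (4), $m_n^2\le2TaD_n+2T^2J^2N$. For large $k$, (13) becomes
$$V_{n+1}\le V_n-c\min(V_n/k,R_n)+C_2 .$$
Let $C_3=2C_2/c$ and $k\ge C_3$. Then $V_n$ drops by at least $C_2$ when $V_n\ge C_3k$, and it never rises by more than $C_2$. So eventually $V_n\le C_3k+C_2$, which is at most $k^2$ for large $k$.

*Step 3: convergence.* From then on $\min(V_n/k,R_n)=V_n/k$. So (13) implies (10) with $b_n=c$, and Lemma 4 applies. ∎

Now let $g$ be piecewise affine with finitely many pieces. Its slopes and jumps may have either sign. Let the master be a stationary ergodic random solution of (1), bounded by $M$, with $\dot x(0)\ne0$ almost surely. A nonconstant periodic orbit with uniform phase and $\dot x\neq0$ almost everywhere is an example. Define the mean secant slope
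$$\kappa(\delta)=\frac{\mathbb E[g(x+\delta)-g(x)]}{\delta},\qquad\delta\ne0 .$$
It depends only on $g$ and the amplitude histogram of the master.

**Theorem 2.** *(a) If $\mathbb E\Phi<\infty$ and $\kappa_*=\inf_{\delta\ne0}\kappa(\delta)>0$, then almost surely large gains synchronize, with nonrandom $k_0$ and $c$.*

*(b) If $N=1$, the master is periodic, and $\kappa(\delta_0)<0$ for some $\delta_0$, then for every large $k$ some slave solution does not synchronize.*

*Proof of (a). Step 1: uniform averaging.* For $\varphi=g$ and for each $\varphi=H(\cdot-\xi_j)$, put
$$X_{\varphi,n}(\delta)=\frac1T\int_{I_n}\frac{\varphi(x+\delta)-\varphi(x)}\delta\,dt .$$
Almost surely these functions extend continuously to $\delta\in[-\infty,\infty]$, for the following reasons.

- Since $\dot x\ne0$ almost everywhere, all level sets of $x$ are null. This gives continuity at $\delta\neq0$, and also at $0$ for the contribution of $g_0$.
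- The limits at $\pm\infty$ exist because $g$ is affine near each end of the line.
- A double zero of $x-\xi_j$ would make $\Phi$ locally nonintegrable. So the zeros in $I_n$ are simple and finite in number, and almost surely none is an endpoint. The contribution of the step therefore tends to $T^{-1}\sum_\tau1/|\dot x(\tau)|$ as $\delta\to0$.

Lemma 2 with $\rho=r=|\delta|$ gives $\|X_{\varphi,n}\|_\infty\le C\Gamma_n$, which is integrable. So the mean $\bar X_\varphi$ is continuous. It does not depend on $T$, and $\bar X_g=\kappa$. Let
$$\Delta_n=\sum_\varphi\|X_{\varphi,n}-\bar X_\varphi\|_\infty .$$

We use two standard facts. The time-$T$ map of an ergodic flow is ergodic for all but countably many $T$ [17]. Averages of an integrable stationary ergodic sequence in a separable Banach space converge in mean to its expectation [18].

Choose $T_0\ge1$ all of whose multiples are ergodic times, and let $T$ be a multiple of $T_0$. Then $\mathbb E\Delta_1\to0$ as $T\to\infty$. For each such $T$, almost surely $n^{-1}\sum_{j=1}^n\Delta_j\to\mathbb E\Delta_1$.

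*Step 2: slow windows.* In this step $\eta$ denotes $\eta_n$, and constants are independent of $T$. Put $\bar w_i=g(x+\eta_i)-g(x)$ and write
$$e^Tw=\eta^T\bar w+(e-\eta)^T\bar w+e^T(w-\bar w).$$
The average of the first term over $I_n$ is at least $(\kappa_*-\Delta_n)|\eta|^2$. The average of $|\bar w|$ is at most $C(1+\Delta_n)|\eta|$. By (9), the second term therefore contributes at most $C\theta(1+\Delta_n)|\eta|^2$ in absolute value.

For the third term, $|e|\le2|\eta|$ and
$$|w_i-\bar w_i|\le a\theta|\eta|+\sum_j|J_j|\,\mathbf 1\{|x+\eta_i-\xi_j|\le\theta|\eta|\}.$$
Let $X$ be the function $X_{\varphi,n}$ for the $j$-th step, and let $u_\pm=\eta_i/|\eta|\pm\theta$. The average of the $j$-th indicator equals
$$|\eta|\,\big[u_+X(|\eta|u_+)-u_-X(|\eta|u_-)\big].$$
The function $(\sigma,u)\mapsto u\bar X(\sigma u)$, set to $0$ at $u=0$, is continuous on the compact set $[0,\infty]\times[-2,2]$. So the bracket is at most $4\Delta_n+o(1)$ as $\theta\to0$, uniformly in $\eta$.

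Fixing $\theta$ small gives $D_n\ge T(\kappa_*/2-C\Delta_n)|\eta|^2$. By (8) and (9), inequality (10) holds with
$$b_n=T(c-C\Delta_n).$$

*Step 3: other windows.* Here (6) and the failure of slowness give
$$k|D_n|\le C(R_n+m_n)m_n\le C(\sqrt{Q_n}+m_n)m_n .$$
Then (8), Young's inequality and (9) yield $V_{n+1}\le(1-c')V_n+Cm_n^2$ with $c'>0$. For large $k$ this implies (10) with the same $b_n$.

Choose $T$ with $C\,\mathbb E\Delta_1<c$ and apply Lemma 4. The upper limit in (A) equals the nonrandom number $\mathbb E(\Phi-\Lambda)_+$, so $k_0$ is nonrandom.

*Proof of (b).* By symmetry take $\delta_0>0$. Let $T\ge1$ be a multiple of the period. By dominated convergence, there is $\sigma>0$ such that $\int_{I_n}w<0$ whenever $|e-\delta_0|\le\sigma$ on $I_n$.

Start with $\eta_0=\delta_0$ and $Q_0=0$. We show by induction, for a constant $A$ chosen below, that
$$\eta_n\ge\delta_0,\qquad\sqrt{Q_n}\le A(1+\eta_n).$$
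Assume this for $n$. For $k$ large in terms of $A$, (3) and (7) give $m_n\le C_4(1+\eta_n)$, with $C_4$ independent of $A$. Hence
$$|\eta_{n+1}-\eta_n|\le C(1+\eta_n)/k,\qquad\sqrt{Q_{n+1}}\le(A\exp(-\mu/2)+C_4)(1+\eta_n).$$
The bound on $Q$ persists if we choose first $A$ and then $k$ large.

If $\eta_n\le\delta_0+\sigma/2$, then (7) gives $|e-\delta_0|\le\sigma$ on $I_n$, so $\eta_{n+1}>\eta_n$. Otherwise $\eta_{n+1}\ge\eta_n-C(1+\eta_n)/k\ge\delta_0$. This closes the induction, so $E\not\to0$. ∎

### D. Design of the controller

Let $g$ be relay-type, $N=1$ and $L=1$. Call a controller *uniformly stabilizing* if there are $C_0,\delta_0>0$ such that every slave solution satisfies
$$|E(t)|\le C_0|E(s)|\quad\text{whenever }t\ge s\ge0\text{ and }|E(s)|\le\delta_0 .$$
Define the occupation constant of the master,
$$\ell=\sup_{t\ge0}\ \sup_{\rho>0}\ \frac1\rho\int_0^t\exp(-\tfrac\mu2(t-s))\,\mathbf 1\{|x(s)|\le\rho\}\,ds .$$

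**Theorem 3.** *Let $d=\inf_{t\ge0}(|x|+|\dot x|)$.*

*(a) If $d=0$, no linear feedback is uniformly stabilizing, even if it uses all three errors with bounded time-varying gains.*

*(b) If $d>0$, then $\ell<\infty$. Let $k>0$ satisfy*
$$\nu+k>\frac{\mu^2}4+\frac a\mu+2J\ell.\tag{14}$$
*Then under $u=-k\dot e$ every slave solution has $E\to0$. Moreover, $|E(t)|\le C|E(s)|\exp(-c(t-s))$ whenever $t\ge s\ge0$ and $|E(s)|\le1$, with $C,c$ depending on $k$.*

*Proof of (a).* Suppose that such a feedback exists. For small $\tau>0$, choose $s$ with $|x(s)|+|\dot x(s)|\le\tau^2$. Then $|x|\le3M\tau^2$ on $[s,s+\tau]$.

Put $\epsilon=8M\tau^2$, and start two slaves at $E^\pm(s)=(\pm\epsilon,0,0)$. By assumption $|E^\pm|\le C_0\epsilon$. If $C_0\tau\le1/2$, then $\pm e^\pm\ge\epsilon/2$ on the interval. Hence $y^+>0>y^-$ there, and $w^+-w^-\ge J$.

Subtract the two error equations and integrate over the interval. All terms other than $w^+-w^-$ contribute $O(\epsilon)$. So $J\tau\le C\tau^2$, which is false for small $\tau$.

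*Proof of (b).* Let $\rho\le d/4$. On any interval of length $d/(4M)$ that meets $\{|x|\le\rho\}$, the speed is at least $d/2$. So the master spends time at most $4\rho/d$ in that band. Summing a geometric series bounds the quotient defining $\ell$. For $\rho>d/4$ that quotient is at most $8/(\mu d)$. Thus $\ell<\infty$.

From now on constants may depend on $k$. Put $\omega^2=K-\mu^2/4>0$. Lemma 1 and (12) then hold for windows starting at any time $s$.

*Step 1: an inequality for the jump.* Let $\varpi$ be a measure on the time axis with $\varpi\{|x|\le\rho\}\le\ell\rho$ for all $\rho>0$. Put $A=J^{-1}\int|w^1|\,d\varpi$. By (4) and the layer-cake formula,
$$\int ew^1\,d\varpi\ge\int|x|\,|w^1|\,d\varpi\ge J\int_0^\infty(A-\ell\rho)_+\,d\rho=\frac1{2J\ell}\Big(\int|w^1|\,d\varpi\Big)^2.\tag{15}$$

*Step 2: energy balance.* Fix $s<t$, and let a tilde on $w,w^0,w^1$ denote truncation to $[s,t]$. Let $\tilde e$ solve (2) with forcing $\tilde w$ and the same data as $e$ at time $s$. Put $D^i=\int_s^tew^i\ge0$ and $D=D^0+D^1$. The function
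$$Y=\tfrac K2\tilde e^2+\tilde e(\ddot{\tilde e}+\mu\dot{\tilde e})-\tfrac12\dot{\tilde e}^2$$
satisfies $\dot Y=\mu\dot{\tilde e}^2-\tilde e\tilde w$ and tends to $z(t)^2/(2K)$. With norms in $L^2(s,\infty)$,
$$D+\frac{z(t)^2}{2K}=Y(s)+\mu\|\dot{\tilde e}\|^2.\tag{16}$$

*Step 3: the two gains.* We have $\dot{\tilde e}=p_0-h*\tilde w$, where $\|p_0\|\le CR(s)$ and $h(\tau)=\omega^{-1}\exp(-\mu\tau/2)\sin\omega\tau$ for $\tau\ge0$. The frequency response of $h$ satisfies
$$|\hat h(i\lambda)|^{-2}=(\lambda^2-K+\mu^2/2)^2+\mu^2\omega^2 .$$
So (4) gives
$$\mu\|h*\tilde w^0\|^2\le\frac{aD^0}{\mu\omega^2}.$$

For the jump we use the autocorrelation of $h$. For $\tau\ge0$,
$$\int_0^\infty h(\sigma)h(\sigma+\tau)\,d\sigma=\frac{\exp(-\mu\tau/2)}{2\mu\omega^2}\,\mathrm{Re}\,\frac{-2i\omega\exp(i\omega\tau)}{\mu-2i\omega}.$$
Its modulus is at most $1/(2\omega^2)$ times the autocorrelation of the causal kernel $h_0(\tau)=\exp(-\mu\tau/2)$. Therefore
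$$\|h*\tilde w^1\|^2\le\frac{\|h_0*|\tilde w^1|\|^2}{2\omega^2}.$$
Apply (15) to the measure $h_0(\tau-\sigma)\,d\sigma$ on $[s,t]$, and integrate over $\tau$. This gives $\|h_0*|\tilde w^1|\|^2\le4J\ell D^1/\mu$, and so
$$\mu\|h*\tilde w^1\|^2\le\frac{2J\ell D^1}{\omega^2}.$$

By the triangle and Cauchy–Schwarz inequalities,
$$\sqrt\mu\,\|\dot{\tilde e}\|\le CR(s)+\sqrt{\vartheta D},\qquad\vartheta=\frac{a/\mu+2J\ell}{\omega^2}.$$
Condition (14) says that $\vartheta<1$. So (16) yields $D+z(t)^2\le CV(s)$, uniformly in $t$.

*Step 4: convergence.* Start the windows at $s$. Use (4), and (15) for the measure $\exp(-\mu T/2)\,dt$ on $I_n$, to get $m_n^2\le CD_n$. Then Step 3 and (7) give
$$\sup_{t\ge s}V(t)+\sum_n(D_n+m_n^2+Q_n)\le CV(s).$$
By (12), $\sum_n\min(V_n,R_n)\le CV(s)$. Hence $V_n\to0$, and the bound on the supremum gives $E\to0$.

If $|E(s)|\le1$, then $V$ stays below a fixed constant, so $\sum_nV_n\le CV(s)$. Since $V_n\le CV_j$ for $j\le n$, we obtain $nV_n\le CV(s)$. The same holds from every later starting time. So $V$ halves within a fixed time, and iterating gives the exponential bound. ∎

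## VI. Application to the op-amp circuit

In the scaled time of [1], the circuit has $\mu=0.66$, $\nu=1$ and
$$g(x)=\begin{cases}5.8x-0.7,&x<0,\\ 0.7,&x\ge0.\end{cases}$$
This is relay-type with $a=5.8$ and $J=1.4$. By Theorem 1, the controller $u=\beta\dot e$ synchronizes every slave solution to any bounded master satisfying (A), once $-\beta$ is large enough. The same holds for any connected undirected network of such slaves.

If the master stays away from grazing, Theorem 3 gives the design rule
$$-\beta>7.897+2.8\,\ell .$$
The first term is the circle-criterion bound for the continuous part of $g$. It is close to the root-locus value $8$ in [1]. The second term accounts for the jump, which the mode matrices do not see. Some dependence on the master is unavoidable. By Theorem 3(a), no condition on the mode matrices alone can give uniform stability for all bounded masters, one obstruction being the Filippov equilibrium $x\equiv0$.

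We report no simulations or measurements. We have not proved (A) or computed $\ell$ for the particular attractor observed in [1], so we do not certify the gain $\beta=-10$ used there. Both are properties of the free-running master alone.

## VII. Conclusion

Linear feedback of a single state variable can give exact, global synchronization across a jump that no contraction metric can accommodate. It suffices that the master approach grazing rarely, in the sense of (A), and that the nonlinearity be relay-type or have a uniformly positive mean secant slope. Approaching grazing destroys uniform stability for relay-type oscillators, but under (A) it does not prevent exponential convergence.

Theorems 1 and 2 also address the networks and general multi-mode nonlinearities that [1] lists as future work, within the third order family (1). Their gain thresholds are not explicit. It remains open whether (A) can be weakened, and whether Theorem 2(b) extends to chaotic masters.
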